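\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\def\f{{\bf f}}\def\g{{\bf g}}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\m{\mathfrak m}\def\n{\mathfrak n}
\def\p{\mathfrak p}\def\q{\mathfrak q}\def\ft{\mathfrak t}\def\fd{\mathfrak d}
\def\OF{\mathcal O_F}\def\N{{\rm N}}\def\E{\mathbb E}
\def\cP{\mathcal P}\def\cS{\mathcal S}\def\cL{\mathcal L}\def\cH{\mathcal H}\def\cR{\mathcal R}
\def\sym{{\rm sym}^2}

\begin{document}

\title{Positive-proportion non-vanishing for convolutions of Hilbert modular forms of equal weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a primitive Hilbert cusp form of fixed level and weight $k=(k_1,\dots,k_n)$, and put $K=k_1\cdots k_n$. We show that $L(\frac12,\f\otimes\g)\neq0$ for a positive proportion of the primitive forms $\f$ of weight $k$ and full level, unless $\g$ lies in a set which has only $x^{o(1)}$ members with $K\le x$. For every $\g$ without exception, the number of such $\f$ is $\gg K/(\log K)^{1/2+\epsilon}$. Both results are unconditional.
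\end{abstract}

\maketitle

\section{Introduction}

In a family of $L$-functions with root number $+1$, almost all central values are expected to be non-zero. A comparison of the first two moments, as in the work of Duke \cite{duke}, usually misses a positive proportion by a power of a logarithm. Mollifiers remove this loss in a number of families. They do so for quadratic Dirichlet $L$-functions (Soundararajan \cite{sound}), for modular forms of a given large weight (Luo \cite{luo15}), and for Hilbert modular forms of large level (Trotabas \cite{trotabas}).

This paper concerns the convolution of two Hilbert modular forms of the same large weight. Let $F$ be any totally real field of degree $n$ and $\n$ any integral ideal. For $k\in(2\mathbb N)^n$, let $\Pi_k(\n)$ be the set of primitive forms of weight $k$, level $\n$ and trivial character, and put $K=k_1\cdots k_n$. Hamieh and Tanabe \cite[Theorem 1.1]{HT} showed that, for $\g\in\Pi_k(\n)$, the value $L(\frac12,\f\otimes\g)$ is non-zero for $\gg K/(\log K)^c$ forms $\f\in\Pi_k(\OF)$. Their constant $c>1$ is unspecified, and they assume that $\zeta_F$ has no Landau--Siegel zero and that every $k_j$ exceeds a fixed constant. Since $\#\Pi_k(\OF)\ll K$, the best possible order of magnitude is $K$. We reach it for all $\g$ outside a very thin set.

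\begin{thm}\label{thm:1}
Fix $0<a<\frac16$. There is a set $\mathcal E$ of primitive forms of level $\n$ with the following properties.
\begin{enumerate}
\item For every $k$ and every $\g\in\Pi_k(\n)\setminus\mathcal E$,
\[\#\left\{\f\in\Pi_k(\OF):L\left(\tfrac12,\f\otimes\g\right)>(\log K)^{1/4}\right\}\gg K.\]
\item The number of forms in $\mathcal E$ with $K\le x$, all weights taken together, is $\exp(O((\log x)^{1-a}))$.
\end{enumerate}
Apart from finitely many forms, $\mathcal E$ consists of those $\g$ for which $L(s,\sym\g)$ has a zero in the disc $|s-1|<(\log K)^{-a}$.
\end{thm}

In particular, for all but $O(\exp((\log x)^{5/6+\epsilon}))$ of the weights with $K\le x$, a positive proportion is obtained for \emph{every} $\g\in\Pi_k(\n)$. The Riemann hypothesis for $L(s,\sym\g)$ would make $\mathcal E$ finite. We have not been able to prove the bound $\gg K$ for forms in $\mathcal E$, but we have the following estimate, which admits no exceptions.

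\begin{thm}\label{thm:2}
Let $\epsilon>0$. If $K$ is sufficiently large, then for every $\g\in\Pi_k(\n)$,
\[\#\left\{\f\in\Pi_k(\OF):L\left(\tfrac12,\f\otimes\g\right)\neq0\right\}\gg\frac{K}{(\log K)^{1/2+\epsilon}}.\]
\end{thm}

Before \cite{HT}, Liu and Masri \cite{LM} had obtained the bound $K^{1-\epsilon}$. Both papers rest on Blomer's treatment of the second moment \cite{blomer}. More recently, Humphries and Khan \cite{HK} found an asymptotic formula for this moment over $\mathbb Q$ at level one. As a harmonic average it is $O((\log k)^6)$, and it is $(\log k)^{3+o(1)}$ on the generalized Riemann hypothesis, while the first moment has size $\log k$. So these two moments cannot give an exponent below $1$, even conditionally. Humphries and Khan also explain that a power saving in their formula appears to require subconvexity for $L(\frac12,\sym\g)$ and its twists. This obstructs the usual mollifier method. For the different family in which $\g$ is fixed and the weight of $\f$ is averaged, see Wang and Wang \cite{WW}.

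Our proofs use no mollified second moment of $L(\frac12,\f\otimes\g)$. In outline, the approximate functional equation has length $K$, the exact limit of the large sieve. Its terms near $K/z$ leave room to mollify the primes up to about $z$, and this shows that they contribute no more than the Euler product over those primes. The family is symplectic, so the Euler product typically grows with $z$, and the terms nearest to $K$ matter least. The argument needs the mean of $\lambda_\g(\p)^2$ to stay below $\frac32$, which is the origin of $\mathcal E$. For Theorem \ref{thm:2} we instead restrict to forms $\f$ whose Euler product is forced to grow.

Several ingredients come from earlier work. Truncated exponentials on blocks of primes are due to Radziwi\l\l{} and Soundararajan \cite{RS} and Harper \cite{harper13}; see Heap and Soundararajan \cite{HS} for their use with H\"older's inequality. Conditioning on the small primes follows Harper \cite{harper20,harper23}. Soundararajan and Young \cite{SY} and Li \cite{li} cut an approximate functional equation just short of its critical length in their work on quadratic twists.

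\section{Notations and Preliminaries}\label{sec:prelim}

Implied constants may depend on $F$, $\n$ and on parameters described as fixed, but never on $k$ or $\g$. We assume that $K$ is large, and we write
\[T=\log\log K.\]
Multi-index notation is used as in \cite{HT}; for example, $\Gamma(k-1)=\prod_j\Gamma(k_j-1)$. The letter $\p$ always denotes a prime ideal, and $\fd$ is the different of $F$.

Let $\ft_1,\dots,\ft_h$ represent the narrow ideal classes. A cusp form $\f$ of weight $k$ and level $\OF$ is a tuple of classical forms
\[f_\nu(z)=\sum_{0\ll\xi\in\ft_\nu^{-1}}\frac{\lambda_\f(\xi\ft_\nu)}{\N(\xi\ft_\nu)^{1/2}}\,\xi^{k/2}e^{2\pi i{\rm Tr}(\xi z)}\]
for the groups $\Gamma_\nu$ of matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $a,d\in\OF$, $b\in\ft_\nu\fd^{-1}$, $c\in\ft_\nu^{-1}\fd$ and $ad-bc\in\OF^{\times+}$. We normalize the inner product as in \cite{HTw,trotabas}, so that $\langle\f,\f\rangle\asymp\sum_\nu\int_{\Gamma_\nu\backslash\mathfrak h^n}|f_\nu|^2y^{k-2}dx\,dy$. For a primitive form of any level, the coefficients are real and multiplicative. The Ramanujan conjecture holds by Blasius \cite{blasius}, so $|\lambda_\g(\p^\nu)|\le\nu+1$. The harmonic weight of $\f\in\Pi_k(\OF)$ is
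\begin{equation}\label{eq:omega}
\omega_\f=\frac{\Gamma(k-1)}{(4\pi)^{k-1}|d_F|^{1/2}\langle\f,\f\rangle}\asymp\frac1{K\,L(1,\sym\f)};
\end{equation}
see \cite[Proposition 4.13]{shimura}. For a subset $S$ of $\Pi_k(\OF)$, a function $D$ on $\Pi_k(\OF)$ and $r>0$, put
\[\omega(S)=\sum_{\f\in S}\omega_\f,\qquad[D]_r=\Big(\sum_{\f}\omega_\f|D(\f)|^r\Big)^{1/r}.\]
Then $[D_1D_2]_r\le[D_1]_{r_1}[D_2]_{r_2}$ if $1/r=1/r_1+1/r_2$, and $[\,\cdot\,]_r^r$ is subadditive if $r\le1$.

Let $\lambda(\p)$ be independent random variables on $[-2,2]$ with the Sato--Tate law, and define $\lambda(\m)$ by the Hecke relations. We write $\E$ for expectation and $\|\cdot\|_r$ for the $L^r$-norm. The $\lambda(\m)$ are orthonormal. A \emph{polynomial of length at most $X$} is a sum $D=\sum_{\N\m\le X}x_\m\lambda(\m)$. Lengths are submultiplicative. Replacing $\lambda$ by $\lambda_\f$ turns $D$ into a function on $\Pi_k(\OF)$, and this substitution respects products. The next two lemmas are proved in Section \ref{sec:lemmas}.

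\begin{lemma}\label{lem:mean}
{\rm(1)} For integral ideals $\fa,\fb$,
\[\sum_\f\omega_\f\lambda_\f(\fa)\lambda_\f(\fb)=1_{\fa=\fb}+O\big(\N\fa^{3/8}\,\N\fb^{7/8}K^{-13/12}\big).\]
{\rm(2)} For an absolutely convergent series $D=\sum x_\m\lambda(\m)$,
\[[D]_2^2\ll\sum_\m|x_\m|^2(1+\N\m/K)^2.\]
In particular, $[D]_2\ll(1+X/K)\|D\|_2$ if $D$ has length at most $X$.
\end{lemma}

\begin{lemma}\label{lem:sym}
There is a constant $\eta_0>0$ such that the following holds for $0<\eta\le\eta_0$.

{\rm(1)} If $\g\in\Pi_k(\n)$, $\eta\ge1/\log K$ and $L(s,\sym\g)\neq0$ for $|s-1|<\eta$, then
\[\sum_{\log\N\p\le y}\frac{\lambda_\g(\p)^2-1}{\N\p}=\log L(1,\sym\g)+O(1)\qquad(y\ge T^2/\eta).\]

{\rm(2)} The number of primitive forms $\g$ of level $\n$ with $K\le x$ for which $L(s,\sym\g)$ has a zero in $|s-1|<\eta$ is $\ll x^{O(\eta)}$.
\end{lemma}

From now on $\g\in\Pi_k(\n)$. Let $\zeta_F^\n$ be $\zeta_F$ without its factors at $\n$, and let $\rho>0$ be its residue at $1$. We have $L(s,\f\otimes\g)=\zeta_F^\n(2s)\sum_\m\lambda_\f(\m)\lambda_\g(\m)\N\m^{-s}$. After multiplication by
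\[\gamma(s)=(2\pi)^{-2ns}\N(\fd^2\n)^s\prod_j\Gamma(s)\Gamma(s+k_j-1),\]
this function is invariant under $s\mapsto1-s$, and it has at most simple poles, at $0$ and $1$ \cite[Section 2]{HT}. Put
\begin{equation}\label{eq:W}
\Xi(s)=2(1-4s^2)e^{s^2}\frac{\gamma(\frac12+s)}{\gamma(\frac12)K^s}\frac{\zeta_F^\n(1+2s)}{s},\qquad W(v)=\frac1{2\pi i}\int_{(\sigma)}\Xi(s)e^{sv}ds\quad(\sigma>0).
\end{equation}
For a function $U$ on $\mathbb R$, put
\[\cL_U=\sum_\m\frac{\lambda(\m)\lambda_\g(\m)}{\N\m^{1/2}}\,U\Big(\log\frac K{\N\m}\Big),\qquad\cL=\cL_W.\]
The usual contour shift gives $L(\frac12,\f\otimes\g)=\cL(\f)$; the factor $1-4s^2$ cancels the poles when $\f=\g$. For any fixed $C>0$, Stirling's formula gives $\Xi(s)\ll|s|^{-2}e^{-|s|}$ in the strip $-\frac14\le\Re s\le C$. Moving the contour in \eqref{eq:W}, we find a real number $\rho_k=O(1)$ such that, for fixed $\nu\ge0$,
\begin{equation}\label{eq:Wbound}
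W(v)\ll e^{Cv}\quad(v\le0),\qquad\frac{d^\nu}{dv^\nu}\big(W(v)-\rho v-\rho_k\big)\ll e^{-v/4}\quad(v\ge0).
\end{equation}

For a set $\cP$ of primes, $\langle\cP\rangle$ denotes the set of ideals composed of primes in $\cP$. For $x\ge2$,
\begin{equation}\label{eq:sieve}
\sum_{\fb\in\langle\cP\rangle,\ \N\fb\le x}\lambda_\g(\fb)^2\ll\frac x{\log x}\exp\Big(\sum_{\p\in\cP,\ \N\p\le x}\frac{\lambda_\g(\p)^2}{\N\p}\Big).
\end{equation}
As in \cite[Theorem 01]{HaTe}, this follows from the inequalities $\log x\le x/\N\fb+\sum_{\p^\nu\|\fb}\log\N\p^\nu$ and $\sum_{\N\p^\nu\le y}(\nu+1)^2\log\N\p^\nu\ll y$.

Finally, let $z_\p(w)=\sum_{\nu\ge0}\lambda(\p^\nu)\lambda_\g(\p^\nu)w^\nu\N\p^{-\nu/2}$ and $P_\p=\lambda(\p)\lambda_\g(\p)\N\p^{-1/2}$. For a finite set $\cP$, put
\[Z_\cP(s)=\prod_{\p\in\cP}z_\p(\N\p^{-s})=\sum_{\fa\in\langle\cP\rangle}\frac{\lambda(\fa)\lambda_\g(\fa)}{\N\fa^{1/2+s}}.\]
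The function $z_\p$ is a ratio of products of at most four factors $1-uw\N\p^{-1/2}$ with $|u|\le1$. Hence, for $|w|\le\frac{11}{10}$,
\begin{equation}\label{eq:log}
\log z_\p(w)=P_\p w+\Big(\frac{\lambda(\p^2)\lambda_\g(\p^2)}{\N\p}-\frac{P_\p^2}2\Big)w^2+O(\N\p^{-3/2}).
\end{equation}
Real powers of $Z_\cP(s)$ are defined by means of this logarithm. Since $\E\lambda(\p)=\E\lambda(\p^2)=0$ and $\E\lambda(\p)^2=1$, we deduce that for $|w|\le\frac{11}{10}$ and fixed real $\alpha,c$,
\begin{equation}\label{eq:local}
\log\E\big(|z_\p(w)|^\alpha e^{cP_\p}\big)=\frac{\lambda_\g(\p)^2}{2\N\p}\Big((\alpha\Re w+c)^2-\alpha\Re(w^2)\Big)+O(\N\p^{-3/2}).
\end{equation}

\section{Proof of the main theorems}

The theorems follow from two propositions on moments, which are proved in Sections \ref{sec:moll} and \ref{sec:loc}.

\begin{prop}\label{prop:1}
Fix $0<a<\frac16$. There are $\delta,r>0$ with the following property. Let $J$ be a sufficiently large integer, let $K$ be large in terms of $J$, and suppose that $L(s,\sym\g)\ne0$ for $|s-1|<(\log K)^{-a}$. Then there are real functions $M\ge0$, $A$, $B$, $B'$ on $\Pi_k(\OF)$ such that $\cL=A+B+B'$ and
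\begin{gather*}
\sum_\f\omega_\f A(\f)M(\f)\gg\log K,\qquad[AM]_2\ll e^{J/2}\log K,\qquad[BM]_{4/7}\ll J^3e^{-J}\log K,\\
[B'M]_r\ll(\log K)^{1-\delta},\qquad[M]_r\ll(\log K)^{3/4-\delta}.
\end{gather*}
The implied constants do not depend on $J$.
\end{prop}

\begin{prop}\label{prop:2}
Fix $\epsilon>0$ and an integer $d\ge1$. Put $q=\frac{2d+2}{2d+1}$, $\beta=\frac q2$ and $\mu=\frac{3\beta-2}4$. For every $\g\in\Pi_k(\n)$ there are a polynomial $M$ and a number $0\le V\le4T+O(1)$ such that
\[\Big|\sum_\f\omega_\f\cL(\f)M(\f)\Big|\gg(\log K)^{1-\epsilon}e^{-(1-\beta)^2V/2},\qquad[\cL M]_q\ll(\log K)^{1+\epsilon}e^{\mu V}.\]
\end{prop}

We also need to remove the harmonic weights. The next lemma is in the spirit of Kowalski and Michel \cite{KM}.

\begin{lemma}\label{lem:weights}
Let $S\subset\Pi_k(\OF)$. If $\omega(S)\ge1/\log K$, then $\#S\gg K\omega(S)/T^2$. If $\omega(S)\gg1$, then $\#S\gg K$.
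\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:mean}(2) with $x_\m=\lambda_\f(\m)$ for $\N\m\le K$, and keep only the term $\f$. This gives $\omega_\f\sum_{\N\m\le K}\lambda_\f(\m)^2\ll1$. Since $\lambda_\f(\p)^2+\lambda_\f(\p^2)^2\ge\frac34$, we get $\omega_\f\ll K^{-1/2}\log K$.

Now use Lemma \ref{lem:sym} at level $\OF$ with a small fixed $\eta$. Outside a set of $O(K^{1/4})$ forms, whose total weight is $O(K^{-1/5})$, we have
\[\omega_\f^{-1}\asymp Ke^{D(\f)},\qquad D=\sum_{\log\N\p\le T^2/\eta}\frac{\lambda(\p^2)}{\N\p}.\]
As $\lambda_\f(\p^2)\ge-1$, we have $e^{D(\f)}\gg T^{-2}$, which proves the first claim. Lemma \ref{lem:mean}(2) gives $[D]_2\ll1$. So if $\omega(S)\gg1$, then $D(\f)=O(1)$ on a subset of $S$ carrying half of its weight. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $\g$ be as in Proposition \ref{prop:1}, and let $S$ be the set where $\cL>(\log K)^{1/4}$. Put $\theta=(\log K)^{1-\delta/2}$, and let $S'$ be the set where $|B'M|>\theta$ or $(\log K)^{1/4}M>\theta$. By Markov's inequality, $\omega(S')=o(1)$. Outside $S\cup S'$ we have $AM=\cL M-BM-B'M\le|BM|+2\theta$, and therefore
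\[AM\le\min(|AM|,|BM|)+2\theta\le|AM|^{3/5}|BM|^{2/5}+2\theta.\]
Since $\frac35\cdot\frac12+\frac25\cdot\frac74=1$, H\"older's inequality gives
\[\log K\ll[AM]_2\,\omega(S\cup S')^{1/2}+[AM]_2^{3/5}[BM]_{4/7}^{2/5}+\theta.\]
Thus $1\ll e^{J/2}\omega(S\cup S')^{1/2}+J^{6/5}e^{-J/10}+o(1)$. Fixing $J$ large enough, we obtain $\omega(S)\gg1$. Lemma \ref{lem:weights} then gives $\#S\gg K$ for large $K$, which is (1).

By Lemma \ref{lem:sym}(2) with $\eta=(\frac12\log x)^{-a}$, the set $\mathcal E$ has $\exp(O((\log x)^{1-a}))$ members with $\sqrt x<K\le x$. Summing this over $x,x^{1/2},x^{1/4},\dots$ gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $S$ be the set where $\cL\ne0$. The first moment in Proposition \ref{prop:2} is at most $[\cL M]_q\,\omega(S)^{1-1/q}$. We have $\frac12(1-\beta)^2+\mu=\frac12\beta^2(1-\frac1q)$ and $1-\frac1q=\frac1{2d+2}$. Hence
\[\omega(S)\gg e^{-\beta^2V/2}(\log K)^{-(4d+4)\epsilon}\gg(\log K)^{-2\beta^2-(4d+4)\epsilon}.\]
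As $d\to\infty$ we have $2\beta^2\to\frac12$. Take $d$ large, then $\epsilon$ small, and apply Lemma \ref{lem:weights}.
\end{proof}

\section{First Moment}

Both lower bounds come from the following formula.

\begin{lemma}\label{lem:first}
Let $\cP$ be a finite set of primes. Let $M$ be a polynomial in the $\lambda(\p)$, $\p\in\cP$, of length at most $K^{1/100}$, with $\|M\|_2\le(\log K)^{O(1)}$. Suppose that $|U|\le|W|$, and that $U(v)=W(v)$ for $v\ge\frac12\log K$. Put $H(s)=\E(Z_\cP(s)M)$. Then
\[\sum_\f\omega_\f\cL_U(\f)M(\f)=(\rho\log K+\rho_k)H(0)+\rho H'(0)+O(K^{-1/10}).\]
\end{lemma}

\begin{proof}
Write $M=\sum x_\fb\lambda(\fb)$. By Cauchy--Schwarz, $\sum|x_\fb|\N\fb^{7/8}\ll K^{1/50}$. By \eqref{eq:Wbound}, the error term of Lemma \ref{lem:mean}(1) contributes
\[\ll K^{\frac1{50}-\frac{13}{12}}\sum_\m\frac{|\lambda_\g(\m)|}{\N\m^{1/8}}\Big|W\Big(\log\frac K{\N\m}\Big)\Big|\ll K^{\frac1{50}-\frac{13}{12}+\frac78+\epsilon}\ll K^{-1/10}.\]
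The diagonal is $\sum x_\fb\lambda_\g(\fb)\N\fb^{-1/2}W(\log(K/\N\fb))$. Since $H(s)=\sum x_\fb\lambda_\g(\fb)\N\fb^{-1/2-s}$, the result follows from \eqref{eq:Wbound}.
\end{proof}

\section{Proof of Lemmas \ref{lem:mean} and \ref{lem:sym}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:mean}(1)]
We use the Petersson formula of Trotabas \cite[Proposition 6.3]{trotabas}, which holds for all even $k_j\ge2$; it is restated in \cite[Proposition 2.2]{HTw}. It expresses our sum as $1_{\fa=\fb}$ plus $O(1)$ bounded multiples of series
\[\sum_{0\ne c\in\mathfrak c^{-1}}\frac{{\rm Kl}(c)}{\N\q}\prod_jJ_{k_j-1}(x_j),\qquad\q=c\mathfrak c.\]
Here $\mathfrak c$ is a fractional ideal, $x_j|c_j|$ does not depend on $c$, and $\prod x_j=(4\pi)^n\N(\fa\fb)^{1/2}/\N\q$. The Kloosterman sums satisfy Weil's bound ${\rm Kl}(c)\ll\N\fb^{1/2}\N\q^{1/2+\epsilon}$.

For $\nu\ge1$ and $t>0$ we have
\[J_\nu(\nu t)\ll\nu^{-1/3}\min(1,t)\le\nu^{-1/3}t^{3/4}e^{-|\log t|/4}.\]
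For $t\ge\frac12$ this is the uniform bound $J_\nu\ll\nu^{-1/3}$ of \cite{landau}. For $t<\frac12$ it follows from $|J_\nu(x)|\le(x/2)^\nu/\nu!$. The elements $c$ that give the same $\q$ differ by units, and the logarithms of the units form a discrete subgroup of $\mathbb R^n$. So, as in Luo \cite{luo03}, the sum of $\prod_j\exp(-\frac14|\log\frac{x_j}{k_j-1}|)$ over these $c$ is $O(1)$. Each series is therefore
\[\ll\N\fb^{1/2}K^{-1/3}\big(\N(\fa\fb)^{1/2}/K\big)^{3/4}\sum_\q\N\q^{-5/4+\epsilon},\]
which is the required bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mean}(2)]
It suffices to prove $[D]_2^2\ll(1+X/K)\|D\|_2^2$ for $D$ of length at most $X$. The general case then follows by splitting the range $\N\m>K$ dyadically and using Cauchy--Schwarz. Put $G_k=\Gamma(k-1)/(4\pi)^{k-1}$. By duality, we must show that every cusp form $\f$ of weight $k$ and level $\OF$, primitive or not, satisfies
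\begin{equation}\label{eq:dual}
G_k\sum_{\N\m\le X}|\lambda_\f(\m)|^2\ll(1+X/K)\langle\f,\f\rangle.
\end{equation}
We adapt the classical argument based on Parseval's identity.

Let $\Gamma_{\nu,\infty}$ be the upper triangular subgroup of $\Gamma_\nu$, let $z\in\mathfrak h^n$, and let $Y>0$. Take two distinct cosets $\gamma,\gamma'\in\Gamma_{\nu,\infty}\backslash\Gamma_\nu$ for which $\prod_j\Im(\gamma z)_j$ and $\prod_j\Im(\gamma'z)_j$ are at least $Y$. If $(c,d)$ and $(c',d')$ are their bottom rows, then $cd'-c'd$ is a non-zero element of $\ft_\nu^{-1}\fd$. With $\theta_j=\arg(c_jz_j+d_j)$, and $\theta_j'$ defined likewise,
\[\prod_j|\sin(\theta_j-\theta_j')|=|\N(cd'-c'd)|\prod_j\big(\Im(\gamma z)_j\Im(\gamma'z)_j\big)^{1/2}\gg Y.\]
So the angles $\theta_1$ are $\gg Y$ apart modulo $\pi$, and there are $O(1+1/Y)$ such cosets. It follows that the integral of $|f_\nu|^2y^{k-2}$ over $\Gamma_{\nu,\infty}\backslash\{y_1\cdots y_n\ge Y\}$ is $\ll(1+1/Y)\langle\f,\f\rangle$.

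We evaluate this integral by Parseval's identity in $x$, and unfold the units. It is
\[\asymp G_k\sum_{\xi\bmod\OF^{\times+}}|\lambda_\f(\xi\ft_\nu)|^2\ {\rm Prob}\big(u_1\cdots u_n\ge(4\pi)^n\N(\xi)Y\big),\]
where the $u_j$ are independent, with densities $u^{k_j-2}e^{-u}/\Gamma(k_j-1)$. Each $u_j$ has mean and variance $k_j-1$. By the Paley--Zygmund inequality, $u_j\ge k_j/4$ with probability at least $\frac18$. Take $Y$ to be a small constant times $K/X$. Then the probability above is at least $8^{-n}$ whenever $\N(\xi\ft_\nu)\le X$. Summing over $\nu$ gives \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sym}]
By Gelbart and Jacquet \cite{GJ}, $\sym\g$ is automorphic on ${\rm GL}_3$, of analytic conductor $\ll K^2$. It is cuspidal unless $\g$ is induced from a CM extension of $F$ unramified at the primes outside $\n$. In that case it is the sum of the quadratic character of the extension and a cuspidal representation of ${\rm GL}_2$. In both cases $L(s,\sym\g)$ is entire. Only finitely many quadratic characters are unramified at the primes outside $\n$. We choose $\eta_0\le\frac12$ so that none of their $L$-functions vanishes in $|s-1|<\eta_0$.

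(1) Put $\ell(s)=\log L(s,\sym\g)$ and $s_0=1+\eta/4$. The Euler product gives $\ell\ll T$ for $|s-s_0|\le\frac\eta4(1-\frac1T)$. The convexity bound gives $\Re\ell\le O(\log K)$ for $|s-s_0|<\frac{3\eta}4$. By the Borel--Carath\'eodory theorem, $\ell\ll\log K$ for $|s-s_0|\le\frac\eta2$. The three circles theorem now yields
\[\ell(s)\ll T(\log K)^{O(1/T)}\ll T\qquad\text{for }|s-s_0|\le\tfrac\eta4\big(1+\tfrac1T\big).\]
By Cauchy's estimate, $\ell'\ll T^2/\eta$ on $[1,s_0]$, so $\ell(1+1/y)=\ell(1)+O(1)$. By the Ramanujan bound and Mertens' estimates, $\ell(1+1/y)$ differs from the sum in the lemma by $O(1)$.

(2) Thorner and Zaman \cite[Theorem 1.2]{TZ} proved the following density estimate. The $L$-functions of the cuspidal representations of ${\rm GL}_m$ over $F$ with analytic conductor at most $Q$, and with unitary central character trivial on the positive reals, have in total $\ll_mQ^{10^7m^4\eta}$ zeros with $\Re s>1-\eta$ and $|\Im s|\le1$. We apply this with $m=2,3$ and $Q\ll x^2$. By Ramakrishnan \cite[Theorem 4.1.2]{ram}, $\sym\g$ determines $\g$ up to a twist. Here the twist must be quadratic and unramified at the primes outside $\n$. So each representation arises from $O(1)$ forms $\g$.
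\end{proof}

\section{Mollified Moments}\label{sec:moll}

In this section we prove Proposition \ref{prop:1}. Fix $\kappa$ with $1+3a<\kappa<\frac32$, and a multiple $b$ of $10$ with $(1+\frac2b)\kappa<\frac32$. Put $y_j=e^{-j}\log K$ and
\begin{equation}\label{eq:blocks}
\cS_j=\{\p:\log\N\p\le y_j\},\quad\cP_j=\cS_j\setminus\cS_{j+1},\quad P_j=\sum_{\p\in\cP_j}P_\p,\quad v_j=\sum_{\p\in\cP_j}\frac{\lambda_\g(\p)^2}{\N\p}.
\end{equation}
Then $v_j\ll1$, and $\cS_{j_0}$ is empty for $j_0=\lceil T\rceil+1$. Let $V_j=\sum_{0\le l<j}v_l$. Lemma \ref{lem:sym}(1) gives $V_j=j+O(1)$ for $j\le j_1=(1-a)T-2\log T$. For $j>j_1$, the bound $\lambda_\g(\p)^2\le4$ gives $V_j\le4j-3j_1+O(1)$. Hence
\begin{equation}\label{eq:V}
V_j=j+O(1)\quad(j\le T/2),\qquad V_j\le\kappa j+O(1)\quad(j\le j_0).
\end{equation}
This is our only use of the zero-free disc.

For $J\le j\le j_0$, define
\[Q_j=e^{v_j/2b}\sum_{\nu\le j}\frac{(-P_j/b)^\nu}{\nu!},\qquad M_j=\prod_{j\le l<j_0}Q_l^b,\qquad M=M_J,\qquad Y_j=j^2y_j.\]
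Since $b$ is even, $M\ge0$. For large $J$ we have $T^2\ll Y_j\le\frac14\log K$. Moreover, the logarithm of the length of $M_j$ is at most $b\sum_{l\ge j}ly_l\le Y_j/100$.

The tail of the exponential series omitted from $Q_l$ is at most $e^{-l}e^{e|P_l|}$. By \eqref{eq:local}, each fixed moment of $e^{|P_l|}$ is bounded. The same holds for $Z_{\cP_l}(s)$ when $l\ge j$ and $|\Re s|\le1/Y_j$. So, in an expectation of a product of fixed powers of $Q_l$ and $|Z_{\cP_l}(s)|$, we may replace $Q_l$ by $e^{(v_l/2-P_l)/b}$ with an error $O(e^{-l})$. The new expectation is $\asymp1$ and is given by \eqref{eq:local}. Multiplying over the independent blocks, we obtain $\|M\|_2\le(\log K)^{O(1)}$ and, for $J$ large,
\begin{align}
\E\big(Z_{\cS_J}(0)M\big)&\asymp1,\label{eq:m1}\\
\|Z_{\cS_j}(s)M_j\|_2&\ll(2+|s|y_j)^{O(1)}&&(|\Re s|\le1/Y_j),\label{eq:m2}\\
\E\prod_{J\le l<j}Q_l^{bq}&\ll\exp\big(\tfrac12q(1+q)(V_j-V_J)\big)&&(q=\tfrac45\text{ or }\tfrac2b).\label{eq:m3}
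\end{align}
For \eqref{eq:m2} we used that, with $w=\N\p^{-s}$, the main contribution of $\p$ to the logarithm of the squared norm is
\[\frac{\lambda_\g(\p)^2}{\N\p}\big(2(\Re w-1)^2+1-\Re(w^2)\big)\ll\frac{\min(1,|s|\log\N\p)}{\N\p}.\]
In \eqref{eq:m3} the exponent $bq$ is an even integer, so the product is the square of a polynomial of length at most $K$. Lemma \ref{lem:mean}(2) therefore gives
\begin{equation}\label{eq:frac}
\Big[\prod_{J\le l<j}Q_l^b\Big]_q\ll\exp\big(\tfrac12(1+q)(V_j-V_J)\big)\qquad(q=\tfrac45\text{ or }\tfrac2b).
\end{equation}

The main point is that the terms of $\cL$ near $Ke^{-Y_j}$ leave enough room for $M_j$.

\begin{lemma}\label{lem:piece}
Let $J\le j<j_0$ and $Y_j\le Y\le\log K$. Let $U$ be smooth and supported in $[Y,6Y]$, with $U^{(\nu)}\ll_\nu Y^{1-\nu}$. Then
\[[\cL_UM_j]_2^2\ll\frac{Y^3e^{V_j}}{\log K}.\]
\end{lemma}

\begin{proof}
The polynomial $\cL_UM_j$ has length at most $K$, so it suffices to bound $\|\cL_UM_j\|_2$. Let $\widehat U(s)=\int U(v)e^{-sv}dv$. On the line $\Re s=-1/Y$ it is $\ll_CY^2(1+|s|Y)^{-C}$ for every $C$. We have
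\[\cL_U=\sum_\fb\frac{\lambda(\fb)\lambda_\g(\fb)}{\N\fb^{1/2}}I_\fb,\qquad I_\fb=\frac1{2\pi i}\int_{(-1/Y)}Z_{\cS_j}(s)\widehat U(s)\Big(\frac K{\N\fb}\Big)^sds,\]
where $\fb$ runs over the ideals of norm at most $K$ with no prime factor in $\cS_j$. By \eqref{eq:m2} and Minkowski's inequality, $\|I_\fb M_j\|_2\ll Y(\N\fb/K)^{1/Y}$. The $\lambda(\fb)$ are orthonormal and independent of the $\lambda(\p)$ with $\p\in\cS_j$. Thus
\[\|\cL_UM_j\|_2^2\ll Y^2\sum_\fb\frac{\lambda_\g(\fb)^2}{\N\fb}\Big(\frac{\N\fb}K\Big)^{2/Y}.\]
The terms with $\N\fb\le\sqrt K$ contribute $\ll K^{-1/Y}e^{V_j}\le Ye^{V_j}/\log K$ to the last sum. The other terms satisfy the same bound, by \eqref{eq:sieve} on dyadic intervals.
\end{proof}

Fix a smooth function $0\le\psi\le1$ with $\psi(v)=0$ for $v\le1$ and $\psi(v)=1$ for $v\ge2$. Put $\psi_j(v)=\psi(v/Y_j)$ for $J\le j<j_0$, and $\psi_{j_0}=1$. Define
\[A=\cL_{W\psi_J},\qquad B_j=\cL_{W(\psi_j-\psi_{j-1})},\qquad B=\sum_{J<j\le T/2}B_j,\qquad B'=\sum_{T/2<j\le j_0}B_j.\]
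Then $\cL=A+B+B'$.

We first treat $A$. In Lemma \ref{lem:first} we have $H(0)\gg1$ by \eqref{eq:m1}, and $H'(0)\ll Y_J=J^2e^{-J}\log K$ by \eqref{eq:m2} and Cauchy's estimate. So $\sum\omega_\f A(\f)M(\f)\gg\log K$ for large $J$. Next, $\psi_J(v)$ is the sum of $\psi(v/Y)-\psi(v/2Y)$ over $Y=Y_J,2Y_J,4Y_J,\dots$, and the terms with $Y>\log K$ do not contribute to $A$. Lemma \ref{lem:piece} applies to the others, by \eqref{eq:Wbound}. With \eqref{eq:V} it gives $[AM]_2\ll e^{J/2}\log K$.

For $J<j<j_0$, Lemma \ref{lem:piece} with $Y=Y_j$ gives
\[[B_jM_j]_2\ll j^3e^{(V_j-3j)/2}\log K.\]
This also holds for $j=j_0$. Indeed, $M_{j_0}=1$ and $B_{j_0}$ involves only ideals with $\N\m\ge Ke^{-6Y_{j_0}}$, so Lemma \ref{lem:mean}(2), \eqref{eq:Wbound} and \eqref{eq:sieve} give $[B_{j_0}]_2^2\ll Y_{j_0}^3e^{V_{j_0}}/\log K$. Since $M=M_j\prod_{J\le l<j}Q_l^b$, H\"older's inequality and \eqref{eq:frac} show that
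\[[B_jM]_r\ll j^3\exp\big(\tfrac12(V_j-3j)+\tfrac12(1+q)(V_j-V_J)\big)\log K,\qquad\frac1r=\frac12+\frac1q.\]

For $j\le T/2$ take $q=\frac45$, so that $r=\frac47$. By \eqref{eq:V}, the bound is $\ll j^3e^{-J-(j-J)/10}\log K$. Summing $r$-th powers gives $[BM]_{4/7}\ll J^3e^{-J}\log K$.

For $j>T/2$ take $q=\frac2b$; the corresponding $r$ is the one in the proposition. The exponent is at most $((1+\frac1b)\kappa-\frac32)j+O(1)$, so $[B'M]_r\ll(\log K)^{1-\delta}$ for some $\delta>0$. Finally, \eqref{eq:frac} with $j=j_0$ gives $[M]_r\ll[M]_{2/b}\ll(\log K)^{(1+2/b)\kappa/2}$, and this exponent is less than $\frac34$. Proposition \ref{prop:1} follows.

\section{Localized Moments}\label{sec:loc}

In this section we prove Proposition \ref{prop:2}, using no information on the size of $\lambda_\g(\p)$ beyond the Ramanujan bound. Note that $\frac12<\beta\le\frac23$ and $-\frac18<\mu\le0$.

Fix a large integer $m$. We write $x\lesssim y$ if $x\ll(\log K)^{c/m}y$ with $c$ independent of $m$. A quantity is \emph{negligible} if it is $\ll_C(\log K)^{-C}$ for every $C$. We keep the notation \eqref{eq:blocks}, but now with
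\[y_j=(\log K)^{1-j/m}\quad(1\le j\le m),\qquad y_j=0\quad(j>m).\]
Thus $v_j\le4T/m+O(1)$. Put $V=\sum_{j\ge1}v_j\le4T+O(1)$, $P=\sum_{j\ge1}P_j$, and
\[\Phi_j=\exp\big(-(P_j-\beta v_j)^2/\sqrt T\big),\qquad\Phi=\prod_{j\ge1}\Phi_j.\]
For fixed $r>0$ and real $c$, completing the square gives
\begin{equation}\label{eq:chernoff}
\Phi_j^r\le\exp\big(c(P_j-\beta v_j)+O(\sqrt T)\big).
\end{equation}

Let $\Theta$ be a function of some of the $\lambda(\p)$ with $\p\in\cS_1$. We call $\Theta$ \emph{tame} if there is a polynomial $\widetilde\Theta$ in the same variables, of total degree $O(T^4)$, such that for each fixed $r\ge1$ we have $\|\Theta\|_r\le(\log K)^{O(1)}$ and $\|\Theta-\widetilde\Theta\|_r$ is negligible. A product of boundedly many tame variables is tame, and the product of their approximants is an approximant. All approximants have length $K^{o(1)}$. We may therefore apply Lemma \ref{lem:mean}(2) to their powers. This shows that $[\widetilde\Theta]_r\le(\log K)^{O(1)}$, and that two approximants of the same variable differ negligibly in $[\,\cdot\,]_r$.

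\begin{lemma}\label{lem:tame}
For fixed $c>0$, the variables $\Phi_j^c$ and $Z_\cP(s)^c$ are tame, uniformly for $\cP\subset\cS_1$ and $\Re s\ge0$. For $\widetilde Z_\cP(s)$ we may take the terms of $Z_\cP(s)$ with $\Omega(\fa)\le T^4$, where $\Omega$ counts prime factors with multiplicity.
\end{lemma}

\begin{proof}
Write $\prod_{\p\in\cP}z_\p(w\N\p^{-s})^c=\sum_\nu D_\nu w^\nu$. Then $D_\nu$ is a polynomial of degree at most $\nu$. By \eqref{eq:local} and Cauchy's formula on $|w|=\frac{11}{10}$, we have $\|D_\nu\|_r\le e^{O(T)}(\frac{10}{11})^\nu$. So $\sum_{\nu\le T^4}D_\nu$ is an approximant.

Next, $\Phi_j^c$ is the average of $e^{iu(P_j-\beta v_j)}$ over a centred Gaussian variable $u$ of variance $2c/\sqrt T$. The range $|u|>T$ is negligible. For $|u|\le T$, replace $e^{iuP_j}$ by the first $\nu=\lfloor T^4\rfloor$ terms of its Taylor series. The error is at most $|TP_j|^\nu/\nu!$. By Hoeffding's inequality, $\|P_j\|_{r\nu}\ll\sqrt{r\nu T}$. Hence the error has $L^r$-norm at most $O(T^{-1/2})^\nu$, which is negligible.
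\end{proof}

We take $M=\widetilde\Phi$.

\subsection*{The lower bound}
Let $\E_\beta$ denote expectation for the probability measure with density proportional to $e^{\beta P}$. Under this measure the $\lambda(\p)$ are still independent. By \eqref{eq:log}, up to errors $O(\N\p^{-3/2})$,
\[\E_\beta P_\p=\beta\frac{\lambda_\g(\p)^2}{\N\p},\qquad\E_\beta\log z_\p(1)=\Big(\beta-\frac12\Big)\frac{\lambda_\g(\p)^2}{\N\p}.\]
In particular $\E_\beta(P_j-\beta v_j)^2\ll T$. Also $\E e^{\beta P}\asymp e^{\beta^2V/2}$. Jensen's inequality gives
\[\E\big(Z_{\cS_1}(0)\Phi\big)=\E e^{\beta P}\cdot\E_\beta\big(Z_{\cS_1}(0)\Phi e^{-\beta P}\big)\ge\exp\big(-\tfrac12(1-\beta)^2V-O(\sqrt T)\big).\]
For $|s|\le1/(20y_1)$, we use \eqref{eq:chernoff} with $c=\beta-1$ and \eqref{eq:local} with $w=1+O(\log\N\p/y_1)$. They give
\[\E\big(|Z_{\cS_1}(s)|\Phi\big)\le\exp\big(-\tfrac12(1-\beta)^2V+O(\sqrt T)\big).\]
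On this disc, $H(s)=\E(Z_{\cS_1}(s)M)$ differs negligibly from $\E(Z_{\cS_1}(s)\Phi)$. By Cauchy's estimate, $|H'(0)|\le y_1e^{O(\sqrt T)}|H(0)|=o(\log K)|H(0)|$. The first bound of Proposition \ref{prop:2} now follows from Lemma \ref{lem:first}.

\subsection*{Reduction to the random model}
It remains to show that $[\cL M]_q\lesssim e^{\mu V}\log K$, since we may then take $m$ large in terms of $d$ and $\epsilon$.

Let $X=K(\log K)^{1/m}$. Consider the ideals $\fb$ with $\N\fb\le X$ and no prime factor in $\cS_1$. We place $\fb$ in $\cR_j$, where $j\in[1,m]$ is least with $\log(X/\N\fb)\ge y_{j+1}$. Put
\[R_j(s)=\sum_{\fb\in\cR_j}\frac{\lambda(\fb)\lambda_\g(\fb)}{\N\fb^{1/2+s}}.\]
The sum of $\lambda_\g(\p)^2/\N\p$ over $\p\notin\cS_1$ with $\N\p\le X$ is at most $4T/m+O(1)$. Hence
\begin{equation}\label{eq:R}
\|R_j(s)\|_2\lesssim(y_j/\log K)^{1/2}\lesssim\exp\Big(\mu\sum_{l\le j+1}v_l\Big)\qquad(\Re s\ge0).
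\end{equation}
For $j=1$, the first inequality follows by bounding the sum by its Euler product. For $j\ge2$ it follows from \eqref{eq:sieve}, because then $Xe^{-y_j}<\N\fb\le X$. The second inequality holds because $\mu\ge-\frac18$.

If $\fa\in\langle\cS_1\rangle$, $\fb\in\cR_j$ and $\N(\fa\fb)\le X$, then $\fa\in\langle\cS_j\rangle$. By \eqref{eq:W}, it follows that
\begin{equation}\label{eq:factor}
\cL=\sum_{j=1}^m\frac1{2\pi i}\int_{(1/\log K)}R_j(s)\widetilde Z_{\cS_j}(s)\,\Xi(s)K^sds+\cL',
\end{equation}
where $\cL'$ is a subseries of $\cL$ all of whose terms have $\N\m>X$ or $\Omega(\m)>T^4$. By Lemma \ref{lem:mean}(2), $[\cL']_2$ is negligible. Here we use \eqref{eq:Wbound} when $\N\m>X$, and insert the factor $(\frac{11}{10})^{\Omega(\m)-T^4}\ge1$ otherwise. Put $r=2+\frac2d$, so that $\frac1q=\frac12+\frac1r$ and $(1-\beta)r=q$. Then $[\cL'M]_q\le[\cL']_2[M]_r$ is negligible too.

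Fix $j$ and $s$, and write $Z_{\cS_j}(s)\Phi=\Theta_1\Theta_2$ with
\[\Theta_1=\prod_{l\ge j+2}Z_{\cP_l}(s)\Phi_l,\qquad\Theta_2=Z_{\cP_j\cup\cP_{j+1}}(s)\prod_{l\le j+1}\Phi_l.\]
By \eqref{eq:local} and $\Phi_l\le1$, we have $\|\Theta_2\|_r\lesssim1$. The variables $U_1=\Theta_1^\beta$ and $U_2=(\Theta_1^{1-\beta}\Theta_2)^{1/d}$ are tame, and $U_1U_2^d=\Theta_1\Theta_2$. Up to a negligible error, therefore,
\[[R_j\widetilde Z_{\cS_j}M]_q\le[R_j\widetilde U_1]_2\,[\widetilde U_2^d]_r=[R_j\widetilde U_1]_2\,[\widetilde U_2^{d+1}]_2^{2/r}.\]
The length of $R_j\widetilde U_1$ is at most $X\exp(-y_{j+1}+O(T^4y_{j+2}))\le X$, and its two factors are independent. We apply Lemma \ref{lem:mean}(2) to both brackets. Again up to a negligible error, this gives
\begin{equation}\label{eq:transfer}
[R_j\widetilde Z_{\cS_j}M]_q\lesssim\|R_j\|_2\,\|\Theta_1\|_q^\beta\,\|\Theta_1\|_q^{1-\beta}\|\Theta_2\|_r\lesssim\|R_j\|_2\prod_{l\ge j+2}\|Z_{\cP_l}(s)\Phi_l\|_q.
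\end{equation}

\subsection*{The integral over $s$}
Write $s=1/\log K+it$. We split the line of integration into the ranges $\tau\le|s|<2\tau$, where $\tau\log K=1,2,4,\dots$. A block $\cP_l$ with $l\ge j+2$ is of one of three kinds.

If $y_l\le1/\tau$, we use \eqref{eq:chernoff} with $c=-\beta$ and \eqref{eq:local} with $\alpha=q$ and $w=1+O(\tau\log\N\p)$. Since $\frac12(\beta^2-2\beta)+\beta^2=q\mu$, we get $\|Z_{\cP_l}(s)\Phi_l\|_q\lesssim e^{\mu v_l}$.

At most one block has $y_{l+1}<1/\tau<y_l$. It satisfies the same bound, because its norm is $\ll e^{O(v_l)}$.

If $y_{l+1}\ge1/\tau$, we take $c=\beta$ and $w=e^{-i\theta_\p}+O(\log\N\p/\log K)$, where $\theta_\p=t\log\N\p$. The relevant identity is now
\[\tfrac12\big((q\cos\theta+\beta)^2-q\cos2\theta\big)-\beta^2=q\big(\mu+(1-\beta)\sin^2\theta+\beta\cos\theta\big).\]

Let $\cH$ be the union of the blocks of the third kind. By \eqref{eq:R}, the right side of \eqref{eq:transfer} is $\lesssim e^{\mu V}G(t)$, where
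\[G(t)=\exp\Big(\sum_{\p\in\cH}\frac{\lambda_\g(\p)^2}{\N\p}\big((1-\beta)\sin^2\theta_\p+\beta\cos\theta_\p\big)\Big).\]
We claim that
\begin{equation}\label{eq:G}
\int_{\tau\le|s|<2\tau}G(t)\,dt\ll(2+\tau)^{O(1)}\tau^2\log K.
\end{equation}
Since $\Xi(s)K^s\ll\tau^{-2}e^{-\tau}$, this is enough: summing over $\tau$ and $j$ in \eqref{eq:factor} gives $[\cL M]_q\lesssim e^{\mu V}\log K$.

The claim is clear if $\cH$ is empty. Otherwise $\tau\ge1/y_1$, so $|t|\asymp\tau$ in the range of integration. The set $\cH$ consists of all primes with $\log\N\p$ in a subinterval of $[1/\tau,\log K]$. For $u>0$ and real $t\ne0$ we have
\begin{equation}\label{eq:cos}
\sum_{\substack{\p\in\cH\\\log\N\p\le u}}\frac1{\N\p}\le\log(1+\tau u)+O(1),\qquad\sum_{\substack{\p\in\cH\\\log\N\p>1/|t|}}\frac{\cos\theta_\p}{\N\p}\ll\log(2+|t|).
\end{equation}
Both bounds follow from the prime ideal theorem, in the form $\sum_{\log\N\p\le u}1/\N\p=\log u+c_F+O(u^{-2})$ for $u\ge1$. For the second, estimate the primes with $\log\N\p\le1+|t|$ trivially and use partial summation for the rest.

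Since $\lambda_\g(\p)^2\le4$,
\[\lambda_\g(\p)^2\big((1-\beta)\sin^2\theta_\p+\beta\cos\theta_\p\big)\le(2-2\beta)(1-\cos2\theta_\p)+2\beta\cos\theta_\p+c_\p\cos\theta_\p,\]
where $c_\p=\beta(\lambda_\g(\p)^2-2)$ satisfies $|c_\p|\le2\beta$. By \eqref{eq:cos}, the left side of \eqref{eq:G} is
\[\ll(2+\tau)^{O(1)}(\tau\log K)^{2-2\beta}\int_{\mathbb R}\exp\Big(\sum_{\p\in\cH}\frac{c_\p\cos\theta_\p}{\N\p}\Big)e^{-t^2/\tau^2}dt.\]
Expand the first exponential in a power series. Every product of cosines has a non-negative integral against the Gaussian. So the integral does not decrease if each $c_\p$ is replaced by $2\beta$; this is the majorant principle of \cite[Chapter 7]{mont}. By \eqref{eq:cos}, and because $2\beta>1$, the integral is then
\[\ll\int_{\mathbb R}(2+|t|)^{O(1)}\Big(1+\tau\min\Big(\frac1{|t|},\log K\Big)\Big)^{2\beta}e^{-t^2/\tau^2}dt\ll(2+\tau)^{O(1)}\tau(\tau\log K)^{2\beta-1}.\]
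This proves \eqref{eq:G}, and with it Proposition \ref{prop:2}.

\end{document}
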